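# A short proof of the representation theorem for integral rigs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglioni, Menni and Zuluaga Botero proved that the global sections functor from sheaf representations to integral rigs has a full and faithful left adjoint. We give an elementary proof from one lemma: if $\theta_a$ is the congruence generated by $a=1$, then
$$\theta_{a+b}=\theta_a\cap\theta_b,\qquad \theta_{ab}=\theta_a\circ\theta_b .$$
We take these congruences themselves as the base lattice, so that the structure sheaf is simply $\alpha\mapsto A/\alpha$. This removes the separate construction of the reticulation and every comparison between reticulation and localization.

## 1. The theorem

A *rig* is a commutative semiring with $0$ and $1$. It is *integral* if $1+x=1$ for all $x$. Integral rigs form a category $\mathbf{iRig}$.

In an integral rig, addition is idempotent and is the join for the order $x\le y\iff x+y=y$. Multiplication is monotone and $0\le x\le 1$, so $xy\le x$. In particular, $1$ is the only invertible element.

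All lattices are bounded. A distributive lattice is an integral rig with sum $\vee$ and product $\wedge$. We write ${\downarrow}d$ for the lattice of elements below $d$.

A *sheaf* on a distributive lattice $D$ is a functor $X:D^{\mathrm{op}}\to\mathbf{iRig}$, with restrictions written $x\mapsto x|_c$, such that $X(\bot)$ has one element and each map
$$X(c\vee d)\longrightarrow X(c)\times_{X(c\wedge d)}X(d)$$
is bijective. This is equivalent to the sheaf condition for all finite covers, by induction using $(\bigvee_{i<n}d_i)\wedge d_n=\bigvee_{i<n}(d_i\wedge d_n)$.

A *representation* is such a pair $(D,X)$ that admits rig maps $\chi_d:X(d)\to{\downarrow}d$ satisfying, for $x\in X(d)$ and $c\le d$:

- **(R1)** $\chi_c(x|_c)=c\wedge\chi_d(x)$;
- **(R2)** if $\chi_d(x)=d$, then $x=1$.

By (R2), $x|_c=1$ is equivalent to $\chi_c(x|_c)=c$. So (R1) gives
$$x|_c=1\iff c\le\chi_d(x). \tag{1}$$
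In particular, $\chi$ is unique.

A *morphism* $(f,\phi):(D,X)\to(E,Y)$ consists of a lattice map $f:D\to E$ and rig maps $\phi_d:X(d)\to Y(fd)$ that commute with restrictions and satisfy
$$\chi_{fd}(\phi_d x)=f(\chi_d x). \tag{2}$$
Representations and their morphisms form a category $\mathfrak I$. The functor $\Gamma:\mathfrak I\to\mathbf{iRig}$ sends $(D,X)$ to $X(\top)$ and $(f,\phi)$ to $\phi_\top$.

These are the definitions of [1, §9], written out in components. Conditions (R1) and (R2) say that $\chi$ is a local rig map from $X$ to the sheaf $\Lambda_D:d\mapsto{\downarrow}d$. By (1), $\chi_d(x)$ is the truth value of "$x$ is invertible". That this truth value preserves finite sums is Lawvere's condition that $X$ be *really local*.

> **Theorem** ([1, Theorem 11.3]). The functor $\Gamma:\mathfrak I\to\mathbf{iRig}$ has a full and faithful left adjoint.

## 2. Previous work and what is new

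**The known proof.** The simplest complete proof I know is the original one [1]. It makes two independent quotient constructions on an integral rig $A$:

- the localizations $A[a^{-1}]$ (Lemma 3.4);
- the reticulation $LA$, which is the universal distributive lattice quotient of $A$ (Lemma 4.3).

It then has to fit them together. It shows that the localizations form a presheaf on $LA$ (Lemma 10.1) and that reticulation commutes with localization (Lemma 4.4). It also identifies the localizations of a lattice (Lemma 3.8) and computes reticulations of presheaves (Lemma 5.2). These results produce $\chi$ (Lemma 10.3). A power estimate and a pushout–pullback lemma give the sheaf condition (Lemmas 4.1, 4.2, 10.2), and two further lemmas prepare the adjunction (Lemmas 11.1, 11.2).

**Related results.** The general theory of spectra [2, 6, 9] produces adjunctions of this kind, but the map from an algebra to the global sections of its spectrum is not invertible in general. Takagi [10] constructs spectrum adjunctions for the related class of complete idealic semirings. The usual scheme theory of semirings, surveyed in [5], concerns a different sheaf: it uses semirings of fractions, which need not be integral.

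**What is new.** The theorem is that of [1]. The contribution is the proof, which makes two changes.

1. *Only one quotient construction is used.* The base lattice is the set of kernels of the localizations. The presheaf is then tautological, and $\chi$ is given by the meet of this lattice. Lemmas 3.8, 4.3, 4.4, 5.2 and 10.1 of [1] are no longer needed. Even the universal property of the reticulation is not used; it comes out as a by-product.
2. *The algebra is done with relations, before passing to quotients.* Two exact identities between relations, (3) below, yield a single lemma. That lemma gives the lattice operations, distributivity, the rig-map property of $\chi$, and both halves of the sheaf condition.

The proof relies on no cited result. It uses no topos theory, prime ideals or choice.

**Credit for the ingredients.** The description (4) of $\theta_a$, the form of the gluing element $ax+by$, and a power estimate similar to ours are in [1, Lemmas 3.4, 4.1, 4.2]. The gluing lemma there generalizes one of Dubuc and Poveda [3]. That distributive lattices of commuting congruences give sheaves is classical; see Wolf [12] and Gehrke and van Gool [4]. Representing a quantale by relations under composition is an idea of Valentini [11] and, for integral quantales and tolerances, of Kaarli and Radeleczki [7]. For residuated lattices, Mureşan [8] describes the reticulation by principal filters, which is analogous to our choice of base.

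## 3. The proof

Fix an integral rig $A$. For $a\in A$, let $\theta_a$ be the least congruence on $A$ containing $(a,1)$. For relations $R$ and $S$, the composite $R\circ S$ consists of the pairs $(x,y)$ such that $x\,R\,z\,S\,y$ for some $z$.

**Lemma.** *The congruence $\theta_1$ is equality, $\theta_0=A\times A$, and*
$$\theta_{a+b}=\theta_a\cap\theta_b,\qquad \theta_{ab}=\theta_a\circ\theta_b .$$

*Proof.* Put
$$R_a=\{(x,y): ax\le y\ \text{ and }\ ay\le x\}.$$
We claim that
$$R_{a+b}=R_a\cap R_b,\qquad R_{ab}=R_a\circ R_b. \tag{3}$$
The first identity holds because $(a+b)x$ is the join of $ax$ and $bx$. For the second, if $x\,R_a\,z\,R_b\,y$, then $abx\le bz\le y$ and $aby\le az\le x$. Conversely, if $x\,R_{ab}\,y$, then $z=ax+by$ satisfies
$$ax\le z,\qquad az=a^2x+aby\le x,\qquad by\le z,\qquad bz=abx+b^2y\le y,$$
so $x\,R_a\,z\,R_b\,y$.

The relation $R_a$ is reflexive and symmetric, and it contains $(a,1)$. It is stable under adding or multiplying by any $t\in A$, since $ax\le y$ implies $a(x+t)\le y+t$ and $axt\le yt$. Its transitive closure is therefore a congruence containing $(a,1)$. Also $R_a\subseteq\theta_a$, because modulo $\theta_a$ the inequalities defining $R_a$ read $x\le y\le x$. Thus $\theta_a$ is the transitive closure of $R_a$, which by (3) is the increasing union
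$$\theta_a=\bigcup_{n\ge1}R_{a^n}. \tag{4}$$

This gives the values of $\theta_1$ and $\theta_0$. Using (3) again,
$$\theta_a\circ\theta_b=\bigcup_n R_{a^nb^n}=\theta_{ab},\qquad 
\theta_a\cap\theta_b=\bigcup_n R_{a^n+b^n}=\theta_{a+b}.$$
The last equality holds because $R_u$ grows as $u$ decreases, and
$$(a+b)^{2n}\le a^n+b^n\le(a+b)^n .$$
For the left inequality, note that each monomial of $(a+b)^{2n}$ has a factor $a^n$ or $b^n$. ∎

### Step 1. The representation

Let $D=\{\theta_a:a\in A\}$, ordered by **reverse** inclusion.

By the Lemma, $D$ is closed under $\cap$ and $\circ$. For $\alpha,\beta\in D$, the relation $\alpha\circ\beta$ is a congruence, so it is the least congruence containing $\alpha$ and $\beta$. Hence $D$ is a lattice, with
$$\alpha\vee\beta=\alpha\cap\beta,\qquad \alpha\wedge\beta=\alpha\circ\beta,\qquad \bot=\theta_0,\qquad\top=\theta_1 .$$
The surjection $\theta:A\to D$ carries $+,\cdot,0,1$ to $\vee,\wedge,\bot,\top$. So $D$ inherits distributivity from $A$, and $\theta$ is a rig map.

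Write $[x]_\alpha$ for the class of $x$ modulo $\alpha$, and define
$$X(\alpha)=A/\alpha,\qquad [x]_\alpha|_\beta=[x]_\beta\quad(\beta\le\alpha),\qquad \chi_\alpha[x]_\alpha=\alpha\wedge\theta_x .$$

*$X$ is a sheaf.* The rig $X(\bot)$ has one element. The map
$$A/(\alpha\cap\beta)\longrightarrow A/\alpha\times_{A/(\alpha\circ\beta)}A/\beta$$
is injective by the definition of $\cap$. It is surjective by the definition of $\circ$: if $(x,y)\in\alpha\circ\beta$, then some $z$ has $[z]_\alpha=[x]_\alpha$ and $[z]_\beta=[y]_\beta$.

*$\chi$ has the required properties.* The congruence $\alpha\wedge\theta_x$ is the least one containing $\alpha$ and $(x,1)$, so it depends on $x$ only through $[x]_\alpha$. The map $\chi_\alpha$ is a rig map because $\theta$ and $\alpha\wedge(-):D\to{\downarrow}\alpha$ are. Condition (R1) says $\beta\wedge\theta_x=\beta\wedge\alpha\wedge\theta_x$ for $\beta\le\alpha$, which is clear. For (R2), if $\alpha\wedge\theta_x=\alpha$, then $(x,1)\in\alpha$.

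Thus $FA=(D,X)$ is a representation. Since $\top$ is the equality relation, we may identify $\Gamma FA$ with $A$. Then $\chi_\top=\theta$.

### Step 2. The universal property

Let $(E,Y)$ be a representation and $g:A\to Y(\top)$ a rig map. We show that exactly one morphism $(f,\phi):FA\to(E,Y)$ has $\phi_\top=g$.

*Uniqueness.* Condition (2) at $\top$ and compatibility with restrictions force
$$f(\theta_a)=\chi_\top(ga),\qquad \phi_\alpha[x]_\alpha=(gx)|_{f\alpha}. \tag{5}$$

*Existence.* For $e\in E$, let $\kappa_e$ be the kernel congruence of the rig map $A\to Y(e)$ given by $x\mapsto(gx)|_e$. By (1) and the definition of $\theta_a$,
$$e\le\chi_\top(ga)\iff (ga)|_e=1\iff\theta_a\subseteq\kappa_e. \tag{6}$$
So $\chi_\top(ga)$ depends only on $\theta_a$, and (5) defines $f$. This is a lattice map, because $f\theta=\chi_\top g$ is a rig map and $\theta$ is a surjective rig map.

For $\alpha=\theta_a$, taking $e=f\alpha$ in (6) gives $\alpha\subseteq\kappa_{f\alpha}$. So (5) defines rig maps $\phi_\alpha$. They visibly commute with restrictions, and $\phi_\top=g$. Finally, (R1) in $Y$ gives
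$$\chi_{f\alpha}(\phi_\alpha[x]_\alpha)=f\alpha\wedge\chi_\top(gx)=f(\alpha\wedge\theta_x)=f(\chi_\alpha[x]_\alpha),$$
which is (2).

Hence the identification $A=\Gamma FA$ is a universal arrow from $A$ to $\Gamma$. So $F$ extends to a left adjoint of $\Gamma$ with invertible unit. It is full and faithful, since its action on maps is the adjunction bijection
$$\mathbf{iRig}(A,B)=\mathbf{iRig}(A,\Gamma FB)\cong\mathfrak I(FA,FB).$$
This proves the Theorem. ∎

## 4. Two by-products

Neither of the following is needed for the Theorem.

**The explicit form of the adjoint.** In an integral rig, inverting $a$ means setting $a=1$. So $X(\theta_a)=A/\theta_a$ is the localization $A[a^{-1}]$ in $\mathbf{iRig}$.

Moreover, $\theta:A\to D$ is the reticulation. Let $h:A\to E$ be a rig map to a distributive lattice. As in (6), $e\le ha$ holds exactly when $\theta_a$ lies in the kernel of $e\wedge h(-):A\to{\downarrow}e$. Thus $ha$ depends only on $\theta_a$, and $h$ factors uniquely through $\theta$. So $FA$ is the representation $(LA,\overline A)$ of [1].

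**The residuated versions.** Suppose $A$ is residuated, so that $tx\le y\iff t\le x\multimap y$. If $ax\le y$, then
$$a(t\multimap x)\le t\multimap y,\qquad a(y\multimap t)\le x\multimap t.$$
Indeed, $ta(t\multimap x)\le ax\le y$ and $xa(y\multimap t)\le y(y\multimap t)\le t$.

So $R_a$ is stable under $\multimap$ in each variable, and its transitive closure $\theta_a$ is a congruence for $\multimap$ too. Each $A/\alpha$ therefore lies in every variety of residuated integral rigs that contains $A$. The maps $\phi_\alpha$ in (5) preserve $\multimap$ whenever $g$ and the restrictions of $Y$ do.

The same proof thus gives the Theorem for any such variety, with sheaves and their maps taken in that variety. This includes [1, Corollaries 12.5 and 12.8] and the case of MV-algebras.
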